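\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bN}{\mathbb{N}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Ent}{Ent}\DeclareMathOperator{\dv}{div}

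\begin{document}
\title[Order-Invariant Processes on Poisson Causal Sets]{Order-Invariant Processes on Poisson Causal Sets:\\ Uniform Labels, Empty Boundaries and Covariant Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear extensions of the partial order that causality induces on a Poisson process in Minkowski space. Brightwell and Luczak asked whether this order, taken in a two-dimensional light cone, carries an order-invariant measure. We show that it almost surely does not, in every dimension and in every open causally convex region. More precisely, the probability that a given point comes first in a uniform linear extension of a down-set tends to zero, uniformly as the down-set grows. We deduce that no covariant sequential growth process produces the Poisson order of a light cone. The proof represents linear extensions by uniform labels, as Gerstenberg \cite{ger} did for erased-word processes, and shows that limits of these labels obey an elliptic maximum principle.
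\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a countable partially ordered set. A subset $J\subseteq P$ is a \emph{down-set} if $y\le z\in J$ implies $y\in J$. Up-sets are defined dually. We regard a linear extension of a finite poset as a word that lists every element once, smaller elements before larger ones.

\begin{definition}\label{def:oi}
An \emph{order-invariant process} on $P$ is a sequence $(W_n)_{n\ge1}$ of $P$-valued random variables such that for each $n$
\begin{enumerate}[(i)]
\item $J_n:=\{W_1,\dots,W_n\}$ is a down-set with $n$ elements,
\item given $J_n$, the word $(W_1,\dots,W_n)$ is a uniform linear extension of $J_n$.
\end{enumerate}
\end{definition}

The laws of these processes include the order-invariant measures of Brightwell and Luczak \cite{bl1,bl2}. We do not require that every element is eventually listed. Read backwards, $(J_n)$ evolves by erasing the last letter of a uniform linear extension. For $P=\bN^2$ one obtains the central measures on the Young graph, for instance the Plancherel measure.

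We replace the lattice by a random set. Fix $d\ge2$, write points of $\bR^d$ as $z=(z_0,\bar z)$ with $\bar z\in\bR^{d-1}$, and let
\[
C:=\{z:\ z_0>\|\bar z\|\}
\]
be the open future cone. The \emph{causal order} is given by $v\le w:\Leftrightarrow w-v\in\overline C$. A \emph{region} is an open set $\Omega\subseteq\bR^d$ that is causally convex, i.e.\ $v\le z\le w$ and $v,w\in\Omega$ imply $z\in\Omega$. Examples are $C$ and the half-space $\{z_0>0\}$. Throughout, $\Pi$ is a Poisson process of intensity one on $\bR^d$, and $\Pi\cap\Omega$ is called the \emph{Poisson order} of $\Omega$. For $d=2$ and $\Omega=C$, a rotation turns it into the Poisson process in the positive quadrant with the coordinate order.

We consider three questions.\\
\textbf{1. Existence.} Is there an order-invariant process on a Poisson order? Theorem~\ref{thm:1} says that there is none.\\
\textbf{2. Boundary theory.} How does a uniform linear extension of a very large down-set begin? Theorem~\ref{thm:2} says that its first letter escapes to infinity, however the down-set is chosen.\\
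\textbf{3. Covariant growth.} Can a random order that is grown one element at a time, in a label-invariant way, be a Poisson order? Theorem~\ref{thm:3} excludes this.

Our starting point is taken from Gerstenberg's work on erased-word processes \cite{ger}. There a word is obtained by sorting letters according to uniform labels, and the word is independent of the order statistics of the labels. The Martin boundary is then found from the joint limit of letters and labels. We do the same with points of spacetime as letters. The new feature is that the labels must respect the causal order. This makes them interact, and it restricts their possible limits.

Section 2 states the results and Section 3 introduces the labels. Section 4 computes their entropy and Section 5 proves Theorem~\ref{thm:2}. Estimates for Poisson processes are in the Appendix.

\subsection{Notations}
We write $v\ll w$ if $w-v\in C$, and $e_0:=(1,0,\dots,0)$. The norm $\|\cdot\|$, gradients and the dot product are Euclidean. For $z\in C$ put $|z|:=(z_0^2-\|\bar z\|^2)^{1/2}$. Let $G$ be the group of linear maps that preserve $C$ and $|\cdot|$. It preserves volume and order, is unimodular, and acts transitively on the hyperbolic space $\bH:=\{z\in C:|z|=1\}$. \emph{Increasing} means weakly order-preserving. Gradients of increasing functions lie in $\overline C$. A \emph{box} is a bounded open axis-parallel box with rational corners.

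Besides Vitali's covering theorem and McDiarmid's inequality we use two published results.
\begin{enumerate}
\item[(F)] \emph{Four functions theorem} \cite{kr}. If $A_1,\dots,A_4\subseteq\bR^k$ are Borel sets with $x\vee y\in A_3$ and $x\wedge y\in A_4$ for all $x\in A_1$, $y\in A_2$, then $\Leb A_1\cdot\Leb A_2\le\Leb A_3\cdot\Leb A_4$. We also use the FKG inequality from the same paper: under the uniform law on a sublattice of $\bR^k$ of positive finite volume, bounded increasing functions have nonnegative covariance.
\item[(D)] A real function that is increasing in each coordinate is differentiable almost everywhere \cite{cc}. Taking a basis inside $C$, this applies to functions that are increasing for the causal order.
\end{enumerate}

\section{Main Results}

\subsection{Existence (Theorem 1)}
Among the open problems that close \cite{bl2} is the question whether the Poisson order of the quadrant has an order-invariant measure. The authors expect a negative answer and point to the difficulty of counting linear extensions accurately enough. To our knowledge the problem has remained open.

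\begin{theorem}\label{thm:1}
Let $d\ge2$. Almost surely, for every region $\Omega\subseteq\bR^d$ there is no order-invariant process on $\Pi\cap\Omega$.
\end{theorem}

\begin{remark}
Bombelli, Henson and Sorkin \cite{bhs} showed that no direction can be attached to a Poisson process in a Lorentz-equivariant way. Such symmetry arguments exclude a \emph{canonical} order-invariant process. They leave room for a family of them, for instance one for every rest frame, and that is what has to be ruled out.
\end{remark}

\subsection{Boundary Theory (Theorem 2)}
For a finite poset $X$ let $p_X(z)$ be the probability that a uniform linear extension of $X$ begins with $z$. It is zero unless $z$ is a minimal element of $X$.

\begin{definition}
For $z\in P$ let
\[
\theta_n(z):=\sup\{p_J(z):\ J\text{ is a down-set of $P$ with $n$ elements}\},
\]
with $\sup\emptyset=0$. We call $P$ \emph{diffuse} if $\theta_n(z)\to0$ for every $z\in P$.
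\end{definition}

Conditioning on the set of the first $n$ letters shows that $\theta_{n+1}(z)\le\theta_n(z)$.

\begin{theorem}\label{thm:2}
Let $d\ge2$. Almost surely, for every region $\Omega\subseteq\bR^d$ the poset $\Pi\cap\Omega$ is diffuse.
\end{theorem}

Thus no sequence of growing down-sets converges in the Martin sense to a law on words. This includes the squares $[0,n]^2$ in the quadrant. Estimates such as those of \cite{br} determine the number of linear extensions up to a factor that is exponential in the number of points, whereas $p_J(z)$ is a ratio of two such numbers. We never compute this ratio. We show that the early part of a linear extension lies under a low hyperboloid, and then use an exact identity for the set below a hyperboloid.

\subsection{Covariant Growth (Theorem 3)}
Rideout and Sorkin \cite{rs} proposed to model spacetime by a randomly growing order. We keep only the first of their two main axioms, discrete general covariance.

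\begin{definition}
A \emph{covariant growth process} is a random partial order $\xi$ on $\bN$ in which $i$ can be below $j$ only if $i\le j$, and whose restriction $\xi_n$ to $\{1,\dots,n\}$ gives equal probability to any two isomorphic orders of this kind.
\end{definition}

Whether such a process can produce a Poisson order of Minkowski space is the physical motivation for the problem above, see \cite{bl2,bl3}. Under the second axiom of \cite{rs}, Bell causality, Brightwell and Georgiou \cite{bg} showed that all continuum limits are semiorders, and so do not resemble Minkowski space. We do not assume this axiom.

\begin{theorem}\label{thm:3}
For every covariant growth process $\xi$,
\[
\bP(\xi\text{ is diffuse and is not an antichain})=0.
\]
\end{theorem}

The property in Theorem~\ref{thm:3} is invariant under isomorphism. By Theorem~\ref{thm:2}, the Poisson order of a cone or half-space has it almost surely, in every dimension. So no covariant growth process produces these orders.

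\subsection{Outlook}
Our results concern exact Poisson orders of flat regions. They do not address resemblance after coarse-graining, or curved spacetimes.

\begin{question}
Which globally hyperbolic spacetimes have a Poisson order that carries an order-invariant process?
\end{question}

\section{Connection to Uniform Labels}

\subsection{Labels}
Let $X$ be a poset with $N$ elements and $e(X)$ linear extensions. Let $\cO(X)$ be the set of increasing maps $X\to[0,1]$, the order polytope \cite{st}, and put $f(X):=\Leb\cO(X)=e(X)/N!$. Let $T^X$ be uniform on $\cO(X)$. Equivalently, $T^X$ consists of iid uniform labels conditioned to be increasing. Put
\[
\pi_X(z):=N\,p_X(z).
\]
For minimal $z$ this equals $f(X\setminus\{z\})/f(X)$.

\begin{lemma}\label{lem:labels}
\begin{enumerate}[(i)]
\item Sorting $X$ by $T^X$ gives a uniform linear extension. It is independent of the order statistics of $T^X$, which are those of $N$ iid uniform variables. In particular $\#\{z:T^X_z\le s\}$ is binomial$(N,s)$, and $\bP(T^X_z\le u)=\pi_X(z)u+O(u^2)$ as $u\to0$.
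\item Let $0<s<1$ and $I:=\{z:T_z^X\le s\}$. Given $I$, the labels $T^X|_I/s$ have the law of $T^I$. Hence $\pi_X(z)=\bE\,\pi_I(z)/s$.
\item If $Y$ is a down-set of $X$, then $T^X|_Y$ is stochastically smaller than $T^Y$, and $\pi_X(z)\ge\pi_Y(z)$ for $z\in Y$. If $Y$ is an up-set, both inequalities are reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
The polytope $\cO(X)$ is a union of congruent simplices, one for each linear extension. This gives (i). Fixing $I$ cuts out a product of rescaled copies of $\cO(I)$ and $\cO(X\setminus I)$, which gives (ii).

In (iii), the density of $T^X|_Y$ with respect to the law of $T^Y$ is proportional to the volume of the set of extensions to $X$. This volume is a decreasing function of the labels on $Y$ if $Y$ is a down-set, and an increasing one if $Y$ is an up-set. Since $\cO(Y)$ is a sublattice, FKG gives the stochastic comparison. The claim on $\pi$ then follows from (i).
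\end{proof}

This use of FKG goes back to Shepp \cite{sh}, and the inequalities for $\pi$ are cases of Fishburn's inequality \cite{fi}.

\subsection{Proofs of Theorems 1 and 3}

\begin{proof}[Proof of Theorem \ref{thm:1}, given Theorem \ref{thm:2}]
An order-invariant process on a diffuse poset satisfies $\bP(W_1=z)=\bE\,p_{J_n}(z)\le\theta_n(z)\to0$ for every $z$. This is impossible because the poset is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $J$ be a poset with $n$ elements, let $M$ be its set of minimal elements, and let $I\subseteq M$ with $I\ne J$. Since $J\setminus I$ is an up-set, Lemma~\ref{lem:labels}(iii) gives $p_{J\setminus I}(z)\ge p_J(z)$ for $z\in M\setminus I$. So if a uniform linear extension of $J$ begins with the elements of $I$, its next letter lies outside $M$ with conditional probability
\begin{equation}\label{eq:next}
1-\sum_{z\in M\setminus I}p_{J\setminus I}(z)\ \le\ \sum_{z\in I}p_J(z).
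\end{equation}

Let $E_m$ be the event that $1,\dots,m-1$ are minimal in $\xi$ and $m$ is not. For $n\ge m$ put $\Sigma_n:=\sum_{i<m}p_{\xi_n}(i)$. By covariance, relabelling $\xi_n$ along a uniform linear extension preserves its law. Hence \eqref{eq:next} gives $\bP(E_m,\ \Sigma_n\le\varepsilon)\le\varepsilon$ for each $\varepsilon>0$.

If $\xi$ is diffuse, then $\Sigma_n\le\sum_{i<m}\theta_n(i)\to0$. By Fatou's lemma, $\bP(E_m,\ \xi\text{ diffuse})=0$. If $\xi$ is not an antichain, some $E_m$ occurs.
\end{proof}

\section{The Entropy of Labels}

This section contains two bounds of the kind used in variational principles for random surfaces \cite{ckp,she}. Lorentz invariance determines the surface tension up to an additive constant. It is
\[
\sigma(p):=\log|p|,\qquad p\in C.
\]
The Hessian of $\sigma$ is negative definite. At $e_0$ it is minus the identity, and the general case follows by invariance and scaling. Moreover $\nabla\sigma(p)=(p_0,-\bar p)/|p|^2\in C$.

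\subsection{Regular Sequences}
Fix a countable dense subgroup $\Gamma$ of the group generated by $G$ and the translations, containing the rational translations. Let $\cR$ be the countable ring of sets generated by the $\Gamma$-images of boxes. Write $h(Q)$ for the time extent of a box $Q$, and $\varpi(R)$ for the $(d-1)$-volume of the projection of $R\in\cR$ to space. For a finite set $Y$ and a Borel set $\cA\subseteq\bR^Y$ put
\[
\Ent_n(\cA):=\tfrac1n\log\big(n^{\#Y/d}\Leb\cA\big).
\]

\begin{lemma}\label{lem:reg}
There are a constant $K=K(d)$, an infinite set $\cN\subseteq\bN$ and a $\Gamma$-invariant function $\Lambda:\cR\to\bR$ with the following property. Let $G_n\subseteq G$ be nonempty finite sets of polynomially bounded size. Almost surely, for every choice of $g_n\in G_n$, the sets $X_n:=n^{-1/d}g_n\Pi$ satisfy, as $n\to\infty$ in $\cN$,
\begin{enumerate}
\item[(R1)] $\#(X_n\cap R)/n\to\vol R$ for each $R\in\cR$,
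\item[(R2)] $\Ent_n\cO(X_n\cap R)\to\Lambda(R)$ for each $R\in\cR$,
\item[(R3)] for each box $Q$, chains in $X_n\cap Q$ eventually have at most $Kh(Q)n^{1/d}$ elements.
\end{enumerate}
For boxes $Q$ and for $R\in\cR$ of positive volume,
\begin{equation}\label{eq:crude}
\Lambda(Q)\ge-\vol Q\cdot\log(Kh(Q)),\qquad
\Lambda(R)\le\vol R\cdot\log\frac{K\varpi(R)}{\vol R}.
\end{equation}
\end{lemma}

The proof is in the Appendix. A deterministic sequence of locally finite sets, indexed by an infinite subset of $\cN$, is called \emph{regular} if it satisfies (R1)--(R3).

For $A\in\bN$ and rational $r>0$ let $\Delta(A,r):=(0,r)\times(0,Ar)^{d-1}$. Its $\Gamma$-images are called \emph{patches}. Define
\begin{equation}\label{eq:gamma}
\gamma:=\limsup_{A\to\infty}\ \limsup_{r\to0}\Big(\frac{\Lambda(\Delta(A,r))}{\vol\Delta(A,r)}+\log r\Big).
\end{equation}
By \eqref{eq:crude}, $\gamma$ is finite. Its value will not matter.

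\subsection{Two Volume Estimates}
Fix a regular sequence $(X_n)$ and a box $Q$, and put $Y_n:=X_n\cap Q$.

\begin{lemma}\label{lem:lower}
Let $B$ be smooth near $\overline Q$ with $\nabla B\in C$, and let $\delta>0$. Let $\cB_n$ be the set of increasing $S:Y_n\to\bR$ with $|S-B|\le\delta$. Then
\[
\liminf_n\Ent_n\cB_n\ \ge\ \int_Q\big(\sigma(\nabla B)+\gamma\big).
\]
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. Cut $Q$ into $k^d$ congruent cells and shrink each about its centre by the factor $1-\eta$. Call the resulting sets $Q_i$. Since $\nabla B$ stays in a compact subset of $C$, there is $a>0$, independent of $k$, such that
\begin{equation}\label{eq:gap}
B(z')-B(z)\ge 4a/k\qquad\text{if $z\le z'$ lie in different sets $Q_i$.}
\end{equation}
For large $k$ we have $2a/k\le\delta/2$. By Taylor's formula and the density of $\Gamma$, there are also affine functions $L_i(z)=\text{const}+m_i\,(g_i^{-1}z)_0$ with $g_i\in\Gamma$ such that
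\[
|L_i-B|\le a/k\quad\text{and}\quad|\log m_i-\sigma(\nabla B)|\le\eta\qquad\text{on }Q_i.
\]

By \eqref{eq:gamma} there is $A$ with $(A/(A+1))^{d-1}>1-\eta$ for which arbitrarily small $r$ satisfy $\Lambda(\Delta(A,r))\ge\vol\Delta(A,r)\cdot(\gamma-\eta-\log r)$. In $Q_i$ take all patches
\[
g_i(\Delta(A,r)+v),\qquad v\in r\mathbb Z\times\big((A+1)r\mathbb Z\big)^{d-1},
\]
that are contained in $Q_i$. For small $r$ we have $m_ir\le a/k$, and the patches cover $Q$ up to volume $O(\eta)$. Let $Y'$ be the set of points of $Y_n$ in the patches.

On each patch in $Q_i$ choose any increasing function with values in the range of $L_i$ on that patch, an interval of length $m_ir$. The resulting function $S$ on $Y'$ satisfies $|S-B|\le2a/k$, and it is increasing. Indeed, within one $Q_i$, different patches in the same time layer are incomparable, and different layers have correctly ordered ranges. Between different sets $Q_i$ we use \eqref{eq:gap}.

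Extend $S$ to $Y_n$ by
\[
\bar S(z):=\max\Big(B(z)-\frac\delta2,\ \max_{y\in Y',\,y\le z}S_y\Big).
\]
This is increasing and within $\delta/2$ of $B$. Let $\ell(z)$ be the size of a longest chain in $Y_n$ with top $z$, and let $\ell:=\max_z\ell(z)$. For any $U\in[0,1]^{Y_n}$ that vanishes on $Y'$, the function
\[
z\mapsto\bar S(z)+\frac{\delta}{2\ell}\big(\ell(z)-1+U_z\big)
\]
belongs to $\cB_n$. By Fubini's theorem,
\[
\Leb\cB_n\ge\Big(\frac\delta{2\ell}\Big)^{\#(Y_n\setminus Y')}\prod_i\prod_{R\subseteq Q_i}(m_ir)^{\#(X_n\cap R)}f(X_n\cap R),
\]
where $R$ runs over the chosen patches. Now (R1)--(R3) give
\[
\liminf_n\Ent_n\cB_n\ge\sum_i\sum_{R\subseteq Q_i}\vol R\cdot(\log m_i+\gamma-\eta)-O(\eta).
\]
The implied constant depends only on $Q$ and $\delta$. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\cK$ be a uniformly bounded set of increasing functions on $Q$ that is closed in the topology of pointwise convergence. Let $\cK_n$ be the set of their restrictions to $Y_n$. For every $\delta>0$,
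\[
\limsup_n\Ent_n\cK_n\ \le\ \sup_{\psi\in\cK}\int_Q\big(\sigma(\nabla\psi+\delta e_0)+\gamma\big).
\]
\end{lemma}

\begin{proof}
Adding $\delta z_0$ to every function translates $\cK_n$ and preserves its volume. We do so, and must then prove the bound with $\sigma(\nabla\psi)$, knowing that $\nabla\psi\in\delta e_0+\overline C$ almost everywhere. The set $\cK$ is compact by Tychonoff's theorem. So it is enough to give each $\psi\in\cK$ a neighbourhood whose restrictions satisfy the bound for $\psi$, up to an arbitrarily small error.

Fix $\psi$ and a small $\eta>0$. By (D), $\psi$ is differentiable almost everywhere. The function $\sigma(\nabla\psi)$ is integrable, because $\delta\le|\nabla\psi|\le\partial_0\psi$. By \eqref{eq:gamma} we can fix $A$ such that $\Lambda(\Delta(A,r))\le\vol\Delta(A,r)\cdot(\gamma+\eta-\log r)$ for all small $r$.

Let $v$ be a point of differentiability of $\psi$ that is a Lebesgue point of $\sigma(\nabla\psi)$, and put $m:=|\nabla\psi(v)|$. In a suitable Lorentz frame, the linear part of $\psi$ at $v$ is $m$ times the time coordinate. As $\Gamma$ is dense, for all small rational $r$ there is a patch $R=g\Delta(A,r)\ni v$, with eccentricity bounded in terms of $v$ and $A$, such that
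\begin{enumerate}[(a)]
\item the oscillation of $\psi$ on some neighbourhood of $\overline R$ in $Q$ is less than $e^\eta mr$,
\item $\vol R\cdot\log m\le\int_R\sigma(\nabla\psi)+\eta\vol R$.
\end{enumerate}
Vitali's theorem gives finitely many disjoint patches $R_i$ of this kind, with parameters $m_i,r_i$, such that $R_0:=Q\setminus\bigcup_{i\ge1} R_i$ has volume at most $\eta$.

Choose a finite set $F_i$ in the neighbourhood from (a) such that every point of $R_i$ lies between two points of $F_i$. Choose an open interval of length $e^\eta m_ir_i$ that contains $\psi(F_i)$. The functions in $\cK$ that map each $F_i$ into its interval form a neighbourhood of $\psi$. By monotonicity they map each $R_i$ into the same interval. They map $R_0$ into a fixed interval, say of length $D$.

Now forget all order relations between different sets $R_i$. By (R1) and (R2), the restrictions of the functions in our neighbourhood have $\limsup\Ent_n$ at most
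\[
\sum_{i\ge1}\Big(\vol R_i\cdot\log(e^\eta m_ir_i)+\Lambda(R_i)\Big)+\vol R_0\cdot\log D+\Lambda(R_0).
\]
The last two terms are at most $O(\eta\log(1/\eta))$ by \eqref{eq:crude}. By (b), the choice of $A$ and $\sigma(\nabla\psi)\ge\log\delta$, the sum is at most $\int_Q(\sigma(\nabla\psi)+\gamma)+O(\eta)$.
\end{proof}

\section{Proof of Theorem 2 via a Maximum Principle}

\subsection{Profiles Are Supersolutions}
For a $C^2$ function $B$ with $\nabla B\in C$ define
\[
\cL B:=-\dv\big(\nabla\sigma(\nabla B)\big)=-\sum_{i,j}\sigma_{ij}(\nabla B)\,\partial_i\partial_jB.
\]
This operator is elliptic. We call $B$ a \emph{barrier} if $\cL B>0$. The class of barriers is preserved by $G$, by dilations of space, and by multiplication with positive constants. The function $u(z):=|z|^d$ satisfies $\nabla\sigma(\nabla u)=z/(d|z|^d)$, and hence
\begin{equation}\label{eq:harm}
\cL u=0\qquad\text{on }C.
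\end{equation}

The next definition follows the theory of viscosity solutions \cite{cil}.

\begin{definition}
A lower semicontinuous increasing function $\varphi:C\to[0,\infty]$ is a \emph{supersolution below $t$} if, for every barrier $B$, the function $\varphi-B$ has no local minimum at a point where $\varphi<t$.

A \emph{test below $t$} consists of boxes with $\overline{Q'}\subseteq Q$ and $\overline Q\subseteq C$, a rational point $w\in Q$, a rational $\varepsilon>0$, and a polynomial $B$ with rational coefficients that is a barrier with $B<t$ on $\overline Q$. A function $\varphi$ \emph{fails} the test if
\[
\varphi\ge B+\varepsilon\ \text{ on }\overline Q\setminus Q'\qquad\text{and}\qquad\varphi(w)\le B(w)-\varepsilon.
\]
\end{definition}

There are countably many tests. A supersolution below $t$ fails no test below $t$, since otherwise $\varphi-B$ would attain a negative minimum inside $Q$.

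Every sequence of increasing functions $\varphi_n:C\to[0,\infty]$ has a subsequence that converges at all rational points. We call
\[
\varphi(z):=\sup\{\lim_n\varphi_n(q):\ q\in C\text{ rational},\ q\ll z\}
\]
its \emph{limit}. It is increasing and lower semicontinuous.

\begin{lemma}\label{lem:limit}
Let $\varphi$ be the limit of $(\varphi_n)$.
\begin{enumerate}[(i)]
\item If $\varphi$ is not a supersolution below $t$, then some test below $t$ is failed by $\varphi_n$ for all large $n$.
\item For each $s$, the set $\{\varphi<s\}$ agrees up to a null set with an open set $O$, and on each compact subset of $O$ we have $\varphi_n<s$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\varphi-B_0$ have a local minimum at $v$, where $B_0$ is a barrier and $B_0(v)=\varphi(v)<t$. Subtracting a small multiple of $\|z-v\|^2$ from $B_0$ makes the minimum strict. So there are small boxes $Q'\ni v$ and $Q$ and a rational $\varepsilon>0$ with $\varphi\ge B_0+4\varepsilon$ on $\overline Q\setminus Q'$ and $B_0+3\varepsilon<t$ on $\overline Q$. Approximate $B_0+2\varepsilon$ in $C^2(\overline Q)$ by a rational polynomial barrier $B$. Then $\varphi>B+\varepsilon$ on $\overline Q\setminus Q'$, and $\varphi(v)<B(w)-\varepsilon$ for a rational $w\ll v$ close to $v$.

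We have $\lim\varphi_n(w)\le\varphi(v)$, so the second condition of failure holds for large $n$. For each $z\in\overline Q\setminus Q'$ there is a rational $q\ll z$ with $\lim\varphi_n(q)>B(z)+\varepsilon$. Thus $\varphi_n>B+\varepsilon$ on a fixed neighbourhood of $z$ for large $n$, and compactness gives the first condition.

(ii) Let $O$ be the set of $v\in C$ with $v\ll z$ for some $z$ with $\varphi(z)<s$. Each line parallel to $e_0$ meets $\{\varphi<s\}\setminus O$ in at most one point. A compact subset of $O$ is covered by finitely many sets $\{v\ll q\}$ with $q$ rational and $\lim\varphi_n(q)<s$.
\end{proof}

Let $(X_n)$ be regular and let $J_n$ be a finite down-set of $X_n\cap C$. The \emph{profile} of the labels $T=T^{J_n}$ is the random increasing function
\[
\varphi_n(v):=\min\big(\{T_z:\ z\in J_n,\ z\ge v\}\cup\{1\}\big),\qquad v\in C.
\]
It equals $T$ on $J_n$, and it equals $1$ at the other points of $X_n\cap C$.

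\begin{proposition}\label{prop:comp}
For each test below $1$ there is $c>0$ such that $\varphi_n$ fails it with probability at most $e^{-cn}$, for all large $n$.
\end{proposition}

\begin{proof}
Take $0<\delta<\varepsilon$ with $B+\delta<1$ on $\overline Q$, and let $Y_n$ and $\cB_n$ be as in Lemma~\ref{lem:lower}. Let $\cK$ be the set of increasing functions $\psi$ on $Q$ with
\[
\min(0,\inf\nolimits_QB-\delta)\le\psi\le B+\delta,\qquad
\psi\ge B-\delta\ \text{ on }Q\setminus Q',\qquad
\psi(w)\le B(w)-\varepsilon.
\]

\emph{Step 1: the probability is at most $\Leb\cK_n/\Leb\cB_n$.}
Condition on the labels of $J_n\setminus Q$. The labels on $Y':=J_n\cap Q$ are then uniform on a polytope $Z$. Let $\cA\subseteq Z$ be the set where the profile fails the test. Take $T\in\cA$, extended by $1$ on $Y_n\setminus Y'$, and take $S\in\cB_n$.

We claim that $(T\vee S)|_{Y'}\in Z$. Only the upper bounds imposed from outside $Q$ need checking. Let $z\in Y'$ and $z'\in J_n\setminus Q$ with $z\le z'$. The segment from $z$ to $z'$ meets $\partial Q$ at a point $v$, and
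\[
T_{z'}\ge\varphi_n(v)\ge B(v)+\varepsilon\ge B(z)+\delta\ge S_z.
\]

We also have $T\wedge S\in\cK_n$. Indeed, $S$ extends to the increasing function
\[
\bar S(v):=\max\Big(B(v)-\delta,\ \max_{z\in Y_n,\,z\le v}S_z\Big),
\]
which is within $\delta$ of $B$. Then $\min(\varphi_n,\bar S)$ lies in $\cK$ and restricts to $T\wedge S$.

On $Y_n\setminus Y'$ we have $T\wedge S=S$. Fix these coordinates of $S$, apply (F) in the coordinates $Y'$, and integrate over the fixed ones. This gives $\Leb\cA\cdot\Leb\cB_n\le\Leb Z\cdot\Leb\cK_n$, as required.

\emph{Step 2: $\cK$ has less entropy than $B$.}
Let $\psi\in\cK$ and put $p:=\nabla\sigma(\nabla B)$. This vector field takes values in $C$, and $\dv p=-\cL B$. By concavity,
\[
\sigma(\nabla\psi+\delta e_0)-\sigma(\nabla B)\le p\cdot(\nabla\psi-\nabla B)+O(\delta).
\]
Let $\zeta$ be a smooth cutoff with compact support in $Q$, with $0\le\zeta\le1$ and $\zeta=1$ on $Q'$. For small $\tau>0$ we have $\psi(z+\tau\zeta(z)p(z))\ge\psi(z)$. Fatou's lemma for the difference quotients, together with a change of variables, gives $\int\zeta p\cdot\nabla\psi\le-\int\psi\dv(\zeta p)$. For $B$ in place of $\psi$ there is equality. Hence
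\[
\int_Q\zeta p\cdot(\nabla\psi-\nabla B)\le-\int_Q(B-\psi)\,\zeta\,\cL B+\int_Q(B-\psi)\,p\cdot\nabla\zeta.
\]
Let $\zeta\uparrow1$ with $\int\|\nabla\zeta\|$ bounded. The last integral is $O(\delta)$, because $|B-\psi|\le\delta$ on $Q\setminus Q'$.

Moreover, $B-\psi\ge-\delta$ everywhere, and $B-\psi\ge\varepsilon/2$ at all $v\le w$ in a fixed neighbourhood of $w$. Since $\cL B>0$ on $\overline Q$, we obtain
\[
\int_Q\sigma(\nabla\psi+\delta e_0)\le\int_Q\sigma(\nabla B)-c_0+O(\delta),
\]
where $c_0>0$ and the implied constant depend only on the test. Choose $\delta$ small and combine Step 1 with Lemmas~\ref{lem:lower} and~\ref{lem:upper}.
\end{proof}

\subsection{Early Letters Lie Under a Low Hyperboloid}
Let $\cS$ be the set of supersolutions $\varphi:C\to[0,1]$ below $1$ that satisfy $\vol\{\varphi<s\}\le2s$ for all $s\in(0,1)$. Put
\[
\rho(s):=\sup\{|z|^d/s:\ \varphi\in\cS,\ z\in C,\ \varphi(z)\le s\}.
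\]

\begin{lemma}\label{lem:rho}
$\rho(s)\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
The set $\{v\in C:v\le z\}$ has volume proportional to $|z|^d$, so $\rho$ is bounded near $0$. Suppose that $\bar\rho:=\limsup_{s\to0}\rho(s)>0$. Choose $s_j\to0$, $\varphi_j\in\cS$ and $z_j$ with $\varphi_j(z_j)\le s_j$ and $|z_j|^d/s_j\to\bar\rho$. Take $g_j\in G$ with $g_je_0=z_j/|z_j|$, and put
\[
\psi_j(z):=|z_j|^{-d}\varphi_j(|z_j|g_jz).
\]
Then $\psi_j$ is a supersolution below $|z_j|^{-d}\to\infty$, and $\vol\{\psi_j<1\}\le2$ for large $j$.

Let $\psi$ be the limit of a subsequence. By Lemma~\ref{lem:limit}, $\psi$ is a supersolution below $\infty$ and $\vol\{\psi<1\}\le2$. If $\psi_j(q)\le s$, then $|q|^d\le s\,\rho(s|z_j|^d)$. Hence $\psi\ge U:=u/\bar\rho$ on $C$. Also $\psi(e_0)\le1/\bar\rho$, so the relatively closed set $Z:=\{\psi=U\}$ is nonempty. We show by Hopf's argument that $Z=C$. This is a contradiction, because $\{U<1\}$ has infinite volume.

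If $Z\ne C$, there is a closed Euclidean ball $E\subseteq C$, with centre $y$, that meets $Z$ in exactly one point $v\in\partial E$. Let $E'\subseteq C$ be a closed ball centred at $v$ with $y\notin E'$, and put
\[
\beta(z):=e^{-\kappa\|z-y\|^2}-e^{-\kappa\|v-y\|^2}.
\]
By \eqref{eq:harm}, on $E'$ we have
\[
\cL(U+\tau\beta)=\tau\Big(\sum a_{ij}\partial_i\partial_j\beta+b\cdot\nabla\beta\Big)+O(\tau^2),
\]
with continuous coefficients that do not depend on $\kappa$, and with $(a_{ij})$ positive definite. The bracket equals $e^{-\kappa\|z-y\|^2}\big(4\kappa^2\sum a_{ij}(z-y)_i(z-y)_j+O(\kappa)\big)$, which is positive on $E'$ for large $\kappa$. So $B:=U+\tau\beta$ is a barrier on $E'$ for small $\tau>0$.

On $\partial E'\setminus E$ we have $\beta<0$, and so $\psi>B$. On the compact set $\partial E'\cap E$ the function $\psi-U$ has a positive lower bound, so $\psi>B$ there too if $\tau$ is small. But $\psi(v)=B(v)$. Thus $\psi-B$ attains its finite minimum over $E'$ at an interior point, which is impossible for a supersolution.
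\end{proof}

Let $\cJ_n$ be the set of down-sets of $\Pi\cap C$ that have at most $n$ elements and lie in $\{z_0\le n^2\}$. For $a>0$ let $D_a:=\{z\in C:|z|^d\le a\}$.

\begin{proposition}\label{prop:flat}
For every $\lambda>0$ there is $s\in(0,1)$ such that almost surely, as $n\to\infty$ in $\cN$,
\[
\sup_{J\in\cJ_n}\bP\Big(\{z\in J:T^J_z\le s\}\not\subseteq D_{\lambda sn}\ \Big|\ \Pi\Big)\to0.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rho} choose $s$ with $\rho(s)<2^{-d}\lambda$. Put $w:=\frac12(\lambda s)^{1/d}e_0$. Then $\varphi(w)>s$ for all $\varphi\in\cS$.

Let $(X_n)$ be regular, and let $J_n$ be down-sets of $X_n\cap C$ with at most $n$ elements. We claim that their profiles satisfy
\begin{equation}\label{eq:small}
\bP(\varphi_n(w)\le s)\le e^{-\sqrt n}\qquad\text{for all large }n.
\end{equation}
Consider the following countably many events: $\varphi_n$ fails a given test below $1$; or, for a given rational $s'\in(0,1)$, more than $2s'n$ labels are at most $s'$. Each has exponentially small probability, by Proposition~\ref{prop:comp} and Lemma~\ref{lem:labels}(i). If \eqref{eq:small} failed for infinitely many $n$, a diagonal choice would give realizations with $\varphi_n(w)\le s$ that eventually avoid each of these events.

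Let $\varphi$ be the limit of a subsequence of these realizations. It is a supersolution below $1$ by Lemma~\ref{lem:limit}(i). By Lemma~\ref{lem:limit}(ii) and (R1), applied to finite unions of boxes, $\vol\{\varphi<s'\}\le2s'$ for rational $s'\in(0,1)$, and hence for all $s'\in(0,1)$. So $\varphi\in\cS$ and $\varphi(w)\le s$. This contradiction proves \eqref{eq:small}.

A point of $\bH$ within hyperbolic distance $\log2$ of $e_0$ is above $e_0/2$. The set $\bH\cap\{z_0\le n^2\}$ is a hyperbolic ball of radius $O(\log n)$, so polynomially many balls of radius $\log 2$ cover it. Hence there are sets $G_n\subseteq G$ of polynomial size with the following property for large $n$: each $z\in C\setminus D_{\lambda sn}$ with $z_0\le n^2$ satisfies $n^{-1/d}gz\ge w$ for some $g\in G_n$.

Fix a realization of $\Pi$ for which Lemma~\ref{lem:reg} holds with these $G_n$. Apply \eqref{eq:small} to $X_n=n^{-1/d}g_n\Pi$ and the image of $J$, choosing for each $n$ the worst $g_n\in G_n$ and the worst $J\in\cJ_n$. A union bound shows that the supremum in the proposition is eventually at most $\#G_n\,e^{-\sqrt n}$.
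\end{proof}

\subsection{An Exact Identity Under a Hyperboloid}
Let $P_a:=\Pi\cap D_a$. Each $z\in P_a$ has finitely many elements below it. It also has finitely many above it, because $y\ge z$ implies $|y|^2\ge2(z_0-\|\bar z\|)(y_0-z_0)$. Put
\[
\pi^a(z):=\sup\{\pi_I(z):\ I\text{ is a finite down-set of }P_a\}.
\]
For a Borel set $V\subseteq\bH$ let $\widehat V:=\{z\in C:z/|z|\in V\}$.

\begin{proposition}\label{prop:mtp}
For every bounded open set $V\subseteq\bH$,
\[
\bE\sum_{z\in P_a\cap\widehat V}\pi^a(z)=\vol(D_a\cap\widehat V)=a\vol(D_1\cap\widehat V).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a flow on finite posets.}
Let $I$ be finite, and write $y\lessdot y'$ if $y'$ covers $y$. For such a pair let $F_I(y,y')$ be $1/f(I)$ times the integral of $1-x_y$ over the face $\{x_y=x_{y'}\}$ of $\cO(I)$. The face is parametrized by omitting one of the two equal coordinates.

Given all other coordinates, $x_y$ ranges over an interval $[\alpha,\alpha']$. Here $\alpha$ is the largest label of a lower cover of $y$, or $0$ if there is none, and $\alpha'$ is the smallest label of an upper cover, or $1$. Integrating $\alpha'-\alpha=(1-\alpha)-(1-\alpha')$ over the other coordinates gives
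\begin{equation}\label{eq:flow}
\pi_I(y)+\sum_{y''\lessdot y}F_I(y'',y)=1+\sum_{y\lessdot y'}F_I(y,y').
\end{equation}

\emph{Step 2: passage to $P_a$.}
Let finite down-sets $I$ increase to $P_a$. By Lemma~\ref{lem:labels}(iii), $\pi_I$ increases to $\pi^a$. We show that $F_I$ also converges, to a limit that does not depend on the exhaustion.

Fix a finite down-set $Y$, and let $k$ be the number of elements of $P_a$ that lie above some element of $Y$. For $I\supseteq Y$ and $x\in[0,1]^Y$, let $f(I)\chi_I(x)$ be the volume of the set of $x'\in\cO(I\setminus Y)$ with $x'_{y'}\ge x_y$ whenever $y\in Y$ and $y\le y'$. Then $\chi_I$ is decreasing, and on $\cO(Y)$ it is the density of $T^I|_Y$. Apply the map $t\mapsto t+\tau(1-t)$ to the labels of those elements of $I\setminus Y$ that lie above some element of $Y$. This shows that
\[
\chi_I\big(x+\tau(\mathbf 1-x)\big)\ge(1-\tau)^k\chi_I(x),\qquad0<\tau<1.
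\]
Together with monotonicity and $\int_{\cO(Y)}\chi_I=1$, this implies that the functions $\chi_I$ are uniformly bounded, and equicontinuous on compact subsets of $[0,1)^Y$.

The laws of $T^I|_Y$ decrease stochastically in $I$. So they converge weakly, and the limit does not depend on the exhaustion. By the Arzel\`a--Ascoli theorem, the same holds for $\chi_I$ pointwise on $\cO(Y)\cap[0,1)^Y$. For $y\lessdot y'$ in $Y$, the number $F_I(y,y')$ is the integral of $(1-x_y)\chi_I$ over a face of $\cO(Y)$. It therefore converges to a limit $F(y,y')$ that depends only on the poset $P_a$. All sums in \eqref{eq:flow} have boundedly many terms, so \eqref{eq:flow} holds for $\pi^a$ and $F$.

\emph{Step 3: mass transport.}
Start one unit of mass at every point of $P_a$. At a non-minimal point $y$, pass all mass on to the lower covers $y''$ in proportion to $F(y'',y)$. These weights have positive sum by \eqref{eq:flow}. By downward induction on the finite set of elements above $y$, the total mass that visits $y$ is $1+\sum_{y\lessdot y'}F(y,y')$. So a minimal point $z$ receives exactly $\pi^a(z)$. At the other points $\pi^a$ vanishes.

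Let $\mu(V\times V')$ be the expected mass that starts in $\widehat V$ and ends in $\widehat{V'}$. The construction depends only on the order, so $\mu$ is invariant under the diagonal action of $G$ on $\bH\times\bH$. We apply the mass transport principle \cite{bs} by integrating the identity $\mu(V\times gV)=\mu(g^{-1}V\times V)$ against Haar measure. Since $G$ is transitive and unimodular, this gives $\mu(V\times\bH)=\mu(\bH\times V)$. The left side is the expected number of points in $D_a\cap\widehat V$. The right side is the expectation in the proposition.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For $z\in\Pi\cap C$ put
\[
\alpha(z):=\liminf_{n\in\cN}\ \sup_{J\in\cJ_n}\pi_J(z)/n.
\]
We first show that almost surely $\alpha$ vanishes identically. Let $\lambda>0$ and take $s$ from Proposition~\ref{prop:flat}. For $J\in\cJ_n$ let $I:=\{y\in J:T^J_y\le s\}$. If $I\subseteq D_{\lambda sn}$, then $I$ is a down-set of $P_{\lambda sn}$, and $\pi_I(z)\le\pi^{\lambda sn}(z)$. In any case $\pi_I(z)\le n$. By Lemma~\ref{lem:labels}(ii),
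\[
\frac{\pi_J(z)}n\le\frac{\pi^{\lambda sn}(z)}{sn}+\frac1s\,\bP\big(I\not\subseteq D_{\lambda sn}\mid\Pi\big).
\]
The last term tends to zero uniformly in $J$. Fatou's lemma and Proposition~\ref{prop:mtp} give
\[
\bE\sum_{z\in\Pi\cap\widehat V}\alpha(z)\le\lambda\vol(D_1\cap\widehat V)
\]
for every bounded open $V\subseteq\bH$. As $\lambda$ was arbitrary, $\alpha=0$ almost surely. The same holds simultaneously for all shifted processes $\Pi-b$ with $b$ rational.

We need one more almost sure property. For every ball $E$ with rational centre and radius, and all large $n$, each tube $E+[0,n^2]\,e$ with $\|e\|=1$ contains more than $n$ points of $\Pi$. To see this, note that every such tube contains one of polynomially many fixed tubes of half the radius. Each of these has volume of order $n^2$, so the Poisson tail bound and the Borel--Cantelli lemma apply.

Now let $\Omega$ be a region and $z\in\Pi\cap\Omega$. Choose rational points $b'\ll b\ll z$ with $b'\in\Omega$, and a rational ball $E$ whose points all lie between $b'$ and $b$. Let $J\ni z$ be a down-set of $\Pi\cap\Omega$ with $n$ elements, and put $J^b:=J\cap(b+C)$.

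For $y\in J^b$, causal convexity shows that every point of $\Pi$ between $b'$ and $y$ belongs to $J$. This has two consequences. First, $J^b$ is a down-set of $\Pi\cap(b+C)$. Second, the tube $E+[0,1](y-b)$ contains at most $n$ points of $\Pi$, so $y_0-b_0\le n^2$ once $n$ is large, uniformly in $J$ and $y$. Thus $J^b-b$ belongs to the family $\cJ_n$ of the process $\Pi-b$.

Finally, $J^b$ is an up-set of $J$, so Lemma~\ref{lem:labels}(iii) gives $p_J(z)\le\pi_{J^b}(z)/n$. Hence $\liminf_n\theta_n(z)=0$. Since $\theta_n(z)$ is nonincreasing in $n$, it tends to zero.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma 2}
For each $g\in G$, the set $X:=n^{-1/d}g\Pi$ is a Poisson process of intensity $n$. For $R\in\cR$ put $N:=\#(X\cap R)$ and $\Lambda_n(R):=\Ent_n\cO(X\cap R)$. The law of $\Lambda_n(R)$ does not depend on $g$, and it does not change when $R$ is moved by $\Gamma$. Null sets contain no points almost surely, so assume $\vol R>0$.

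\emph{Concentration.}
Adding a point to an $N$-point poset multiplies the number of linear extensions by a factor in $[1,N+1]$. So it changes $n\Lambda_n(R)$ by at most $\log(N+1)+\log n$. The Poisson tail bound gives $|N-n\vol R|\le n^{0.9}$, except with probability $e^{-cn^{0.8}}$. For $N$ in this range, the conditional means of $n\Lambda_n(R)$ given $N$ differ by $O(n^{0.9}\log n)$. Given such an $N$, the points are iid, and McDiarmid's inequality bounds the probability of a deviation $\varepsilon n$ by $2e^{-c\varepsilon^2n/\log^2n}$. Also $|n\Lambda_n(R)|\le N\log(nN+1)$, so the remaining values of $N$ contribute $o(1)$ to the mean. Hence, for each $\varepsilon>0$ and large $n$,
\[
\bP\big(|\Lambda_n(R)-\bE\Lambda_n(R)|>\varepsilon\big)\le e^{-\sqrt n}.
\]

\emph{Chains.}
Let $Q$ be a box with time extent $h$, and let $\omega$ be the volume of the unit ball in $\bR^{d-1}$. Integrating over the increments shows that the expected number of chains with $m+1$ elements in $X\cap Q$ is at most
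\[
n\vol Q\cdot\frac{\big(n\,\omega\,(d-1)!\,h^d\big)^m}{(dm)!}.
\]
If $K=K(d)$ is large and $m\ge\frac12Khn^{1/d}$, this is at most $n\vol Q\cdot2^{-m}$. So the bound in (R3) fails with superpolynomially small probability.

If the longest chain of a poset $Y$ has $\ell$ elements, then $f(Y)\ge\ell^{-\#Y}$: give the elements of height $j$ arbitrary labels in the $j$-th of $\ell$ equal subintervals. Together with concentration, this gives
\[
\liminf_n\bE\Lambda_n(Q)\ge-\vol Q\cdot\log(Kh).
\]
Each $R\in\cR$ lies in a box, so the same argument shows that $\bE\Lambda_n(R)$ is bounded below.

\emph{Upper bound.}
Consider the cubes of the grid of mesh $n^{-1/d}$ that are contained in $R$. There are $M=n\vol R-O(n^{1-1/d})$ of them. Put two cubes in the same class if they have the same spatial position and their time indices agree modulo $d$. There are at most $d\varpi(R)n^{1-1/d}$ classes. Within a class, every point of an earlier cube is below every point of a later one.

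Consider a class of $m$ cubes that contain $N_1,\dots,N_m$ points. Iid labels respect the order between these cubes with probability $\prod_iN_i!/(\sum_iN_i)!$. The $N_i$ are independent Poisson variables of mean one. So $\bE\log N_i!\le\bE\binom{N_i}2=\frac12$, and Jensen's inequality gives $\bE\log(\sum_iN_i)!\ge m\log m-m$. Forgetting all other relations and using convexity of $m\log m$, we obtain
\[
\bE\log f(X\cap R)\le\frac32M-M\log\frac{M}{d\varpi(R)n^{1-1/d}}.
\]
Therefore
\[
\limsup_n\bE\Lambda_n(R)\le\vol R\cdot\log\frac{de^{3/2}\varpi(R)}{\vol R}.
\]

We enlarge $K$ so that $K\ge de^{3/2}$. Since $\cR$ is countable, there is an infinite set $\cN$ along which every sequence $\bE\Lambda_n(R)$ converges. Call the limit $\Lambda(R)$. It is $\Gamma$-invariant and satisfies \eqref{eq:crude}. All exceptional probabilities above are superpolynomially small, so a union bound over $G_n$ and the Borel--Cantelli lemma give (R1)--(R3). \qed

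\end{document}
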